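# The critical spatial regularity of the noise in stochastic scalar conservation laws is 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotti and Vovelle proved that approximate kinetic solutions of a stochastic scalar conservation law converge when the noise coefficient is Lipschitz in space. We prove convergence when its spatial modulus of continuity is only $o(|h|^{1/4})$, uniformly or in mean square. The convergence is uniform in time. The exponent is sharp: for every $\alpha<1/4$, the theorem fails for Burgers' equation with an additive $C^\alpha$ noise. We also obtain a BV estimate for space-dependent Lipschitz noise.

## 1. Setting and results

On a stochastic basis satisfying the usual conditions, with independent Brownian motions $\beta=(\beta_k)$, consider
$$du+\operatorname{div}A(u)\,dt=g(x,u)\cdot d\beta,\qquad x\in\mathbb T^N=\mathbb R^N/\mathbb Z^N,\quad t\in[0,T].\tag{1}$$
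Throughout, $A\in C^2$, $a=A'$, and $A''$ has polynomial growth. The coefficient $g:\mathbb T^N\times\mathbb R\to\ell^2$ is Borel, continuous in its second variable, and satisfies $|g(x,\xi)|^2\le C(1+\xi^2)$.

A *kinetic function* has the form $f(x,\xi)=\nu_x(\xi,\infty)$, where the $\nu_x$ are probability measures. Write $\nu(\phi)=\iint\phi\,d\nu_x\,dx$.

A sequence $f^n(t)$ of adapted, weak-$*$ càdlàg processes of kinetic functions is *admissible with datum* $u_0\in L^\infty$ if the following hold.

- The functions $f^n(0)$ are deterministic and converge weak-$*$ to $\mathbf 1_{u_0>\xi}$.
- There are random measures $m^n\ge0$ on $\mathbb T^N\times[0,T]\times\mathbb R$ such that, for all $1\le p<\infty$,
$$\sup_n\mathbb E\sup_t\nu^n_t(|\xi|^p)<\infty,\qquad \sup_n\mathbb E\|m^n\|<\infty.\tag{2}$$
- For each $\varphi\in C_c^\infty(\mathbb T^N\times\mathbb R)$,
$$\begin{aligned}\langle f^n(t),\varphi\rangle={}&\langle f^n(0),\varphi\rangle+\int_0^t\Big(\langle f^n,a\cdot\nabla\varphi\rangle+\tfrac12\nu^n_s(|g|^2\partial_\xi\varphi)\Big)ds\\&+\int_0^t\nu_s^n(g\varphi)\cdot d\beta-\int_{\{s\le t\}}\partial_\xi\varphi\,dm^n+\varepsilon^n(t,\varphi),\end{aligned}\tag{3}$$
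where $\varepsilon^n$ is adapted and $\sup_t|\varepsilon^n(t,\varphi)|\to0$ in probability.

Put $u^n=\int\xi\,d\nu^n$. A *generalized solution* is a constant admissible sequence. If it has the form $\mathbf 1_{u>\xi}$, then $u$ is a *solution*.

### Previous results

Dotti and Vovelle [1, Theorem 4.15], building on Debussche and Vovelle [2], assume
$$|g(x,\xi)-g(y,\zeta)|^2\le C\big(|x-y|^2+|\xi-\zeta|\,h(|\xi-\zeta|)\big),\qquad h(0+)=0,\quad h\le 1.\tag{4}$$
They also require

**(DV)** the errors $\varepsilon^n$ are continuous in time, and $\sup_n\mathbb E\,m^n(|\xi|\ge R)\to0$ as $R\to\infty$.

They prove that $u^n$ converges to the unique solution in $L^p(\Omega\times[0,T]\times\mathbb T^N)$. Along a subsequence it also converges almost surely at every time. The key step is that every generalized solution is a solution.

Lipschitz dependence on $x$ is still assumed in the later $L^1$ theory [3] and in recent work such as [4]. For a $C^\alpha$ coefficient, the argument of [1, 2] produces the error $\delta/r+r^{2\alpha}/\delta$, where $r,\delta$ are the mollification scales. It therefore extends to $\alpha>1/2$, which to my knowledge is the best range previously available.

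For porous media equations, [5] likewise requires a spatial exponent above $1/2$. Square-root dependence on $u$ is treated in [5] for $x$-independent noise, and in [6, Remark 5.17]. For $x$-dependent noise, [2, 7, 8] obtain only fractional BV estimates.

### New results

We replace (4) by the following condition.

**(G)** There are a nondecreasing function $\kappa$ with $\kappa(r)=o(r^{1/2})$ as $r\to0$, and a Borel function $\Lambda\ge0$ with $\int\Lambda(x,x+h)\,dx\le\kappa(|h|)$, such that for $|\xi-\zeta|\le1$,
$$|g(x,\xi)-g(y,\zeta)|^2\le C(1+\xi^2)\big(|\xi-\zeta|+\kappa(|x-y|)\big)+\Lambda(x,y).$$

This covers coefficients that are $C^\alpha$ in $x$, with $\alpha>1/4$, and $C^{1/2}$ in $u$. It also covers all additive noises in $L^\infty\cap H^{1/4}(\mathbb T^N;\ell^2)$, including discontinuous ones.

**Theorem 1.** Assume (G), and let $u_0\in L^\infty$.

(i) There is a unique solution $u$. Its paths are continuous in every $L^p$, $p<\infty$. Any two solutions satisfy $\mathbb E\|(u-\tilde u)^+(t)\|_1\le\|(u_0-\tilde u_0)^+\|_1$.

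(ii) Every admissible sequence with datum $u_0$, whether or not it satisfies (DV), obeys
$$\mathbb E\sup_{t\le T}\iint|\xi-u(t,x)|^p\,d\nu^n_{x,t}(\xi)\,dx\to0\qquad(1\le p<\infty).$$
In particular $\mathbb E\sup_t\|u^n-u\|_p^p\to0$, and every generalized solution is a solution.

(iii) Suppose the bound in (G) holds with $|\xi-\zeta|^2$ in place of $|\xi-\zeta|$ and with $\kappa(r)=Cr^{2\alpha}$, where $1/4<\alpha\le1$. Let $s=(4\alpha-1)/3$. If $\|u_0(\cdot+h)-u_0\|_1\le C|h|^s$, then
$$\sup_t\mathbb E\|u(t,\cdot+h)-u(t)\|_1\le C'|h|^s.$$
For Lipschitz noise and $u_0\in BV$, this gives $\sup_t\mathbb E|u(t)|_{BV}<\infty$.

**Theorem 2.** Let $0<\alpha<1/4$, $N=T=1$, $A(u)=u^2/2$ and $u_0=0$. Take the additive noise
$$g(x)=\big(2^{-i\alpha}\cos(2\pi2^ix),\ 2^{-i\alpha}\sin(2\pi2^ix)\big)_{i\ge0}\in C^\alpha(\mathbb T;\ell^2).$$

(i) There is an admissible sequence satisfying (DV) for which $u^n$ does not converge in $L^1(\Omega\times[0,1]\times\mathbb T)$.

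(ii) There is a generalized solution that is not a solution.

We do not settle the endpoint $\kappa(r)=O(r^{1/2})$. Nor does Theorem 2 decide whether function-valued solutions are unique below $1/4$.

Theorem 1 rests on a cancellation that improves $\delta/r$ to $\delta^2/r$. Theorem 2 rests on the fact that rough noise synchronizes nearby solutions very quickly on most of the circle.

## 2. Proof of Theorem 1

Let $f^n,\tilde f^n$ be admissible sequences. For a function $\Phi(x,u,y,v)$, write
$$[\Phi]_t=\iiiint\Phi\,d\nu^n_{x,t}(u)\,d\tilde\nu^n_{y,t}(v)\,dx\,dy.$$
Let $\rho=\rho_r$ be a standard even mollifier supported in $|h|\le r$, with $\rho_r\ge cr^{-N}$ on $|h|\le r/2$. Let $\psi$ be a smooth **even** probability density supported in $[-\delta,\delta]$, where $\delta\le1$. Set
$$\Psi(w)=\int(w-z)^+\psi(z)\,dz,\qquad Q(u,v)=\iint_{\xi<u,\ \zeta>v}(a(\xi)-a(\zeta))\psi(\xi-\zeta)\,d\xi\,d\zeta.$$
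Then $|\Psi(w)-w^+|\le\delta$ and $0\le\Psi'\le1$. Inside brackets, $\rho$ is evaluated at $x-y$, and $\psi,\Psi$ at $u-v$. We abbreviate $g=g(x,u)$ and $\tilde g=g(y,v)$.

**Lemma 3.** For some $q$, $\ |Q(u,v)|\le C(1+|u|+|v|)^q\delta^2$.

*Proof.* Since $\psi$ is even, $Q=\frac12\int\psi(z)(k(z)+k(-z))\,dz$, where
$$k(z)=\int_{v+z<\xi<u}(a(\xi)-a(\xi-z))\,d\xi.$$
If $u-v<|z|$, the intervals defining $k(\pm z)$ have length at most $2|z|$, and the integrands are $O(|z|)$. Otherwise,
$$k(z)+k(-z)=\sum_{w\in\{u,v\}}\big(2A(w)-A(w+z)-A(w-z)\big).$$
In both cases the sum is $O(z^2)$, with a constant controlled by the polynomial bound on $A''$. ∎

The next lemma extends the doubling inequality of [1, 2] to two approximate solutions.

**Lemma 4.** For fixed $\rho,\psi$ there are random variables $R_n\ge0$, with $\mathbb ER_n\to0$, such that for all $t$,
$$[\rho\Psi]_t\le[\rho\Psi]_0+\int_0^t\big[\nabla\rho\cdot Q+\tfrac12\rho\psi|g-\tilde g|^2\big]_s\,ds+\int_0^t[\rho\Psi'(g-\tilde g)]_s\cdot d\beta+R_n.$$

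*Proof.* For $\varphi(x,\xi,y,\zeta)\in C_c^1$, let $\Phi=I\varphi:=\iint_{\xi<u,\zeta>v}\varphi\,d\xi\,d\zeta$. Define $\mathcal R_n$ by
$$\begin{aligned}[\Phi]_t={}&[\Phi]_0+\int_0^t\big[I(a(\xi)\cdot\nabla_x\varphi+a(\zeta)\cdot\nabla_y\varphi)\big]_s\,ds\\
&+\frac12\int_0^t\big[|g|^2\Phi_{uu}+2g\cdot\tilde g\,\Phi_{uv}+|\tilde g|^2\Phi_{vv}\big]_s\,ds+\int_0^t[g\Phi_u+\tilde g\Phi_v]_s\cdot d\beta\\
&-\int_{\{0<s\le t\}}\Big(\iint(1-\tilde f^n(s))\,\partial_\xi\varphi\,dy\,d\zeta\Big)dm^n\\
&+\int_{\{0<s\le t\}}\Big(\iint f^n(s-)\,\partial_\zeta\varphi\,dx\,d\xi\Big)d\tilde m^n+\mathcal R_n(t,\varphi).\end{aligned}$$
We claim that $\sup_t|\mathcal R_n|\to0$ in probability.

Suppose first that $\varphi=\varphi_1(x,\xi)\varphi_2(y,\zeta)$ is smooth. Apply Itô's product formula to the semimartingales
$$\langle f^n,\varphi_1\rangle-\varepsilon^n(\cdot,\varphi_1),\qquad \langle1-\tilde f^n,\varphi_2\rangle+\tilde\varepsilon^n(\cdot,\varphi_2).$$
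This gives the identity above, with $\mathcal R_n$ made up of products and integrals that contain an error as a factor or as the integrand. By (2), the total variations of the drift parts and the brackets of the martingale parts are bounded in probability. The claim follows in this case.

For $\varphi$ supported in a fixed compact set, (2) gives $\mathbb E\sup_t|\mathcal R_n|\le C\|\varphi\|_{C^1}$. The general claim follows by linearity and density.

Now take $\varphi=\rho(x-y)\psi(\xi-\zeta)\chi(\xi/R)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ on $[-1,1]$. Then $(\partial_\xi+\partial_\zeta)\varphi=R^{-1}\rho\psi\chi'(\xi/R)$. Kinetic functions are nonincreasing, so integration by parts bounds the two measure terms from above by $C(\|m^n\|+\|\tilde m^n\|)/R$.

The other integrands agree with those in the lemma when $|u|+|v|\le R-2$. They are polynomially bounded, uniformly in $R$. By (2), replacing them costs at most $C/R$ in $\mathbb E\sup_t$.

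Hence the smallest $R_n\ge0$ for which the asserted inequality holds tends to zero in probability. It is bounded in $L^2$ by the moment bounds, so $\mathbb ER_n\to0$. ∎

**Choice of scales.** By Lemma 3, (G) and (2), the drift in Lemma 4 has expected absolute value at most
$$C\Big(\delta^2/r+\sup_z|z|\psi(z)+\kappa(r)\sup\psi\Big).\tag{5}$$
Following Yamada and Watanabe [9], for $K\ge3$ choose
$$\psi(z)\le\frac{\mathbf 1_{\delta/K\le|z|\le\delta}}{|z|\log K},\qquad \delta=r^{1/2}/K.$$
This is possible because the majorant has integral $2$. Then (5) is at most $C(1/\log K+K^2\kappa(r)r^{-1/2})$. It tends to zero as $r\to0$, provided $K=K(r)\to\infty$ slowly enough.

The sign of $f^n(0)-\mathbf 1_{u_0>\xi}$ does not depend on $n$. Weak-$*$ convergence and (2) therefore give
$$\nu_0^n(|\xi-u_0|)=\|f^n(0)-\mathbf 1_{u_0>\xi}\|_1\to0.$$
Taking expectations in Lemma 4, we obtain
$$\limsup_n\sup_t\mathbb E[\rho_r(u-v)^+]_t\le\|(u_0-\tilde u_0)^+\|_1+o(1)\qquad(r\to0).\tag{6}$$

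**Uniform convergence.** Let $u_0=\tilde u_0$. By symmetry, (6) also holds with $|u-v|$. Condition (G) and the growth bound give, for all $u,v$,
$$|g-\tilde g|^2\le C(1+u^2+v^2)\big(|u-v|^{1/2}+\kappa(|x-y|)\big)+\Lambda(x,y).$$
By Cauchy–Schwarz, $\limsup_n\sup_t\mathbb E[\rho_r|g-\tilde g|^2]_t\to0$ as $r\to0$.

By Jensen's inequality, the martingale in Lemma 4 has bracket at most $\int_0^T[\rho_r|g-\tilde g|^2]_s\,ds$. Doob's inequality now yields
$$\lim_{r\to0}\limsup_n\mathbb E\sup_t[\rho_r|u-v|]_t=0.\tag{7}$$
The quantity $d(\nu,\nu')=\iint|u-v|\,d\nu\,d\nu'$ satisfies the triangle inequality. Applying (7) to $(f^n,\tilde f^n)$ and to $(\tilde f^n,\tilde f^n)$, we get
$$\mathbb E\sup_t\int d(\nu^n_{x,t},\tilde\nu^n_{x,t})\,dx\to0.\tag{8}$$

Subsequences of an admissible sequence are admissible. Thus (8) shows that $u^n$ is Cauchy for the norm $\mathbb E\sup_t\|\cdot\|_1$. Let $u$ be its limit. Since $\int|\xi-u^n|\,d\nu^n\le d(\nu^n,\nu^n)$, the convergence in (ii) holds for $p=1$. Fatou's lemma and interpolation with (2) give it for all $p$.

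**The limit is a solution.** Every term of (3) other than the measure term converges uniformly in time, in probability. Pass to a subsequence along which this holds almost surely for a countable dense set of test functions.

By Fatou's lemma, $\liminf\|m^n\|$ is integrable. For almost every sample point, take a vague limit $m$ along a further subsequence attaining this lower limit. The limiting equation holds at $T$ and at all times not charged by $m$. By right continuity it holds at all times.

This equation determines $m$ measurably. Indeed, test it with $\chi(\xi/R)\int_{-\infty}^\xi\phi$ and let $R\to\infty$. Thus $u$ is a solution.

**Proof of (i).** Uniqueness follows from (8), and the comparison inequality from (6).

Testing with $\phi(x)\chi(\xi/R)$ and letting $R\to\infty$ shows that $u$ is weakly continuous. Hence $\rho_r*u\in C([0,T];L^1)$. By (7), $\mathbb E\sup_t\|u-\rho_r*u\|_1\to0$. So $u$ is continuous in $L^1$, and in $L^p$ by interpolation.

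For existence we need one admissible sequence. Choose smooth, compactly supported $g^n$ with a uniform growth bound, such that $\int\sup_{|\xi|\le R}|g^n-g|^2\,dx\to0$ for every $R$. Let $u^n$ be the corresponding solutions from [1, 2]. They satisfy (3) for $g$, with errors tending to zero by Doob's inequality. For $\eta(\xi)=(1+\xi^2)^p$ they obey the entropy balance
$$\int\eta(u^n)\,dx\,\Big|_s^t+\int_{(s,t]}\eta''\,dm^n=\int_s^t\!\!\int\eta'(u^n)g^n\,dx\cdot d\beta+\frac12\int_s^t\!\!\int\eta''(u^n)|g^n|^2.\tag{9}$$
The Burkholder–Davis–Gundy and Gronwall inequalities then give (2).

**Proof of (iii).** Take a standard even mollifier $\psi$ of width $\delta=r^{(1+2\alpha)/3}$. The bound (5) becomes
$$C(\delta^2/r+\delta+r^{2\alpha}/\delta)\le Cr^s.$$
Let $D(h)=\mathbb E\|u(t,\cdot+h)-u(t)\|_1$. Lemma 4 gives $\int\rho_rD\le Cr^s$. Average the inequality $D(h)\le D(h')+D(h-h')$ over $|h'|\le|h|$, and take $r=4|h|$. This proves the estimate. The BV bound follows by Fatou's lemma. ∎

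## 3. Synchronization for Burgers' equation

Fix $\alpha$ and $g$ as in Theorem 2, and put
$$H=\frac{1+2\alpha}3\in\Big(\frac13,\frac12\Big),\qquad z=\frac1{1-H}\in\Big(\frac32,2\Big).$$
The inequality $z<2$ is equivalent to $\alpha<1/4$.

Let $g^M$ retain the modes $i\le M$, and let $S_{s,t}$ be the solution operator of Burgers' equation with noise $g^M$. It is defined pathwise from the increments of $\beta$ on $[s,t]$. It preserves order and mean, contracts $L^1$, and is the vanishing viscosity limit [2, 10]. Constants $C$ in this section are independent of $M$ and of the initial datum.

**Proposition 5.** There are $b\in(0,1)$ and $C_*\ge1$ such that
$$\mathbb E\int_{\mathbb T}\min\{S_{0,t}(v+\lambda)-S_{0,t}v,\ \delta\}\,dx\le C_*\lambda\delta\,t^{-b}$$
whenever $v\in L^\infty$, $\lambda>0$, $0<\delta\le t\le1$ and $2^M\ge64\delta^{-2}$.

### 3.1. Characteristics

By contraction we may assume that $v$ is smooth. Let $u(t)=S_{0,t}v$, and let $F$ be the mean-zero primitive of $g^M$. We work on the lift to $\mathbb R$ and use the following classical facts about smooth forcing. See [10], and [11] for generalized characteristics.

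**(a)** We have $u=\partial_xU$, where for $r<t$,
$$U(t,x)=\min_{\gamma(t)=x}\Big\{U(r,\gamma(r))+\int_r^t\tfrac12\dot\gamma^2\,ds+\int_r^tF(\gamma)\cdot d\beta\Big\}.$$
The last integral is defined by integration by parts. The function $U-F\cdot\beta$ is Lipschitz, with time derivative $-u^2/2$. Moreover $\partial_xu$ is bounded above on $[0,1]\times\mathbb R$ by a random constant. In particular, the left and right spatial limits satisfy $u_-\ge u_+$.

**(b)** A *characteristic* is a Lipschitz curve with $\dot X\in[u_+,u_-](s,X_s)$ almost everywhere. Exactly one leaves each point forward in time, so characteristics are ordered.

**(c)** Minimizers are characteristics, and $u_-=u_+$ at their interior points. The leftmost and rightmost characteristics $\gamma_-,\gamma_+$ ending at $(t,x)$ are minimizers, with $\dot\gamma_\pm(t)=u_\pm(t,x)$.

For an adapted Lipschitz curve $Z$, and either choice of sign,
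$$U(s,Z_s)\Big|_r^t=\frac12\int_r^t\Big(\dot Z^2-(u_\pm(s,Z_s)-\dot Z)^2\Big)ds+\int_r^tF(Z)\cdot d\beta.\tag{10}$$
To see this, apply the chain rule to $U-F\cdot\beta$ along $Z+c$, which is valid for almost every $c$, and let $c\to0\pm$.

Let $X$ be the characteristic starting from a fixed point at time $0$. Comparing the two signs in (10) gives $\dot X=(u_-+u_+)/2$ almost everywhere. Define
$$j_s=(u_--u_+)(s,X_s),\qquad \Delta_t(s)=\gamma_+(s)-\gamma_-(s),$$
where $\gamma_\pm$ end at $(t,X_t)$.

Thus $\Delta_t(s)$ is the length of the interval of points at time $s$ whose characteristics have merged with $X$ by time $t$. It lies in $[0,1]$, is $\mathcal F_t$-measurable, and is nondecreasing in $t$.

Our aim is to bound a truncated negative moment of the shock strength $j_t$. The first step uses shear invariance, a standard tool for Burgers' equation [12].

**Lemma 6.** For $r<t$, $\ \mathbb E[\Delta_t(r)/j_t\mid\mathcal F_r]\le2(t-r)$, with the convention $0/0=0$.

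*Proof.* For $\theta>0$, let $u^\theta(s)=S_{r,s}(u(r)+\theta)$, and let $X^\theta$ be its characteristic from $(r,X_r)$. Since $u^\theta\ge u$, the one-sided Lipschitz bound gives $X^\theta\ge X$.

The function $u^\theta(s,x+\theta(s-r))-\theta$ solves the equation with datum $u(r)$, with each pair of Brownian increments rotated by a deterministic angle. Given $\mathcal F_r$, the variables $X_t^\theta-\theta(t-r)$ and $X_t$ therefore have the same law. Hence
$$\mathbb E[X_t^\theta-X_t\mid\mathcal F_r]=\theta(t-r).$$

Put $D=X_r-\gamma_-(r)$, and suppose $c>0$ satisfies $cj_t<D$. Consider the variational problem for $u^\theta$, with initial potential $U(r,\cdot)+\theta(\cdot-X_r)$ and endpoint $x=X_t+c\theta$.

Add to $\gamma_-$ the linear function that vanishes at $r$ and equals $c\theta$ at $t$. By the first variation formula, this path costs
$$U(t,X_t)+\theta\big(c\,u_-(t,X_t)-D\big)+o(\theta).$$
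Every path starting in $[X_r,\infty)$ costs at least
$$U(t,x)=U(t,X_t)+\theta c\,u_+(t,X_t)+o(\theta).$$
For small $\theta$, the minimizers therefore start to the left of $X_r$, and so $X_t^\theta\ge x$.

This proves $\liminf_{\theta\downarrow0}(X_t^\theta-X_t)/\theta\ge D/j_t$. Fatou's lemma gives $\mathbb E[D/j_t\mid\mathcal F_r]\le t-r$. Negative $\theta$ gives the same bound for $\gamma_+(r)-X_r$. ∎

### 3.2. A one-sided estimate

Let
$$\omega_s(\ell)=\sup\{u_-(s,x')-u_+(s,x):x<x'\le x+\ell\}\ge0.$$
Since $u_+\le u_-$, we have $\omega_s(L)\le\lceil L/\ell\rceil\omega_s(\ell)$. By periodicity, $j_s\le\omega_s(1)$.

**Lemma 7.** For $p\ge4$ and $0<\ell\le1/2$,
$$\mathbb E\int_{\ell^{1/z}}^1\omega_s(\ell)^p\,ds\le C_p\ell^{Hp-1}.$$

*Proof.* We use the moment equations for velocity increments; compare [13]. First add a viscosity $\epsilon>0$. The increment $w=u(x+y)-u(x)$ satisfies
$$dw+\big(u(x)\partial_xw+w\partial_yw-\epsilon\partial_x^2w\big)ds=(g^M(x+y)-g^M(x))\cdot d\beta.$$
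Let $P_p(s,y)=\mathbb E\int(w^+)^p\,dx$. Itô's formula and the identity $\partial_xu=\partial_yw-\partial_xw$ give, for $y\ge0$,
$$\partial_sP_{p-1}+\frac{p-2}{p}\,\partial_yP_p\le C_p\,y^{2\alpha}P_{p-3}.$$
Multiply by $\zeta^p$, where $\zeta(s)=\min(1,s\ell^{-1/z})$, and integrate over $[0,1]\times[0,y]$. Since $P_p(s,0)=0$, Hölder's inequality shows that the finite quantity $B=\sup_{0\le y\le\ell}(\int_0^1\zeta^pP_p\,ds)^{1/p}$ satisfies
$$B^p\le C_p\big(\ell^HB^{p-1}+\ell^{3H}B^{p-3}\big).$$
Thus $B\le C_p\ell^H$. By Fatou's lemma this persists as $\epsilon\to0$.

Define
$$K_\varrho(s)^p=\varrho^{-2}\int_0^\varrho\!\int_{\mathbb T}(w^+)^p\,dx\,dy.$$
For $\varrho\le\ell$, the preceding bound shows that the norm of $K_\varrho$ in $L^p(\Omega\times[\ell^{1/z},1])$ is at most $C_p\varrho^{H-1/p}$.

Partition $(x,x')$ into dyadic intervals accumulating at both endpoints. Consider two adjacent intervals whose total length lies in $(\varrho/2,\varrho]$. By Jensen's inequality, the mean of $u$ on the right interval exceeds its mean on the left interval by at most $CK_\varrho$. Telescoping gives
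$$\omega_s(\ell)\le C\sum_{n\ge0}K_{2^{-n}\ell}(s).$$
Since $H>1/p$, summing the norms proves the lemma. ∎

### 3.3. Characteristics merge quickly

**Lemma 8.** There is $b\in(0,1)$ with the following property. If $I=[t_0,t_0+\tau]\subset[\tau,1]$ and $2^M\ge\tau^{-2}$, then
$$\mathbb P\Big(\int_I\Delta_{t_0+\tau}(s)\,ds<\tau^{2+b}\Big)\le C\tau.$$

*Proof.* Since $z<2$, we can fix $\eta>0$ such that
$$b:=z(1+\eta)+4\eta/H-1<1.$$
We may assume that $\tau$ is small. Set
$$\sigma=\tau^{1+\eta},\qquad \ell=\sigma^z,\qquad \ell'=\tau^{4\eta/H}\ell=\tau^{1+b}.$$
Then $\ell/\sigma=\ell^H$ and $\tau^2\le\ell'\le\ell\le\tau^z$.

*Step 1: control of expansion.* Put
$$e_s=\max_{\varrho\in\{\ell,\ell'\}}\big(\omega_s(\varrho)-\tau^{-\eta}\varrho^H\big)^+.$$
Lemma 7 gives $\mathbb E\int_Ie_s^2\,ds\le C_p\tau^{\eta(p-2)-2}$. Take $p$ large, and note that $j_s\le2\omega_s(\ell)/\ell\le2\tau^{-2}(1+e_s)$. Outside an event of probability $C\tau$, we then have
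$$\int_Ie^2\le\tau^{20},\qquad \int_Ie\le\tau^{10},\qquad \int_Ije\le4\tau^8.\tag{11}$$

*Step 2: the noise creates a shock along $X$.* Let $J\subset I$ be an interval of length $\sigma$. Let $\phi$ be the tent function of height $\ell$ on $J$, so that $|\dot\phi|=V:=2\ell^H$.

The curves $Z^\pm=X\pm\phi$ have the same endpoints as $X$ on $J$. Almost everywhere on $J$,
$$|u_+(X)-\dot X|=j/2,\qquad |u_+(Z^\pm)-\dot Z^\pm|\ge(j/2-\omega(\ell)-V)^+.$$
Add (10) for $Z^+$ and $Z^-$, and subtract twice (10) for $X$. Using $p^2-((p-q)^+)^2\le2pq$ for $p,q\ge0$, we obtain
$$\mathcal N_J:=\int_J\big(2F(X)-F(Z^+)-F(Z^-)\big)\cdot d\beta\le\sigma V^2+\int_Jj\,(\omega(\ell)+V)\,ds.\tag{12}$$

The squared norm of the stochastic integrand is
$$\pi^{-2}\sum_{i\le M}4^{-i(1+\alpha)}\big(1-\cos(2\pi2^i\phi)\big)^2,$$
which is deterministic. Hence the variables $\mathcal N_J$ are centered Gaussian, and are independent for disjoint intervals.

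When $\phi\in[\ell/2,\ell]$, some $i\le M$ satisfies $2^i\phi\in(1/4,1/2]$. It follows that
$$\operatorname{Var}\mathcal N_J\ge c\sigma\ell^{2+2\alpha}=c'(\sigma V^2)^2.$$
So $\mathbb P(\mathcal N_J\ge2\sigma V^2)$ is bounded below by a positive constant.

The second half of $I$ contains $\lfloor\tau^{-\eta}/2\rfloor$ nonoverlapping intervals of length $\sigma$. Outside an event of probability $C\tau$, one of them satisfies $\mathcal N_J\ge2\sigma V^2$. For this $J$, (11) and (12) give
$$4\sigma\ell^{2H}\le3\tau^{-\eta}\ell^H\int_Jj+4\tau^8.$$
Since $\sigma\ell^{2H}\ge\tau^4$, we conclude that
$$\int_Jj\ge\tau^{1+2\eta}\ell^H.\tag{13}$$

*Step 3: the shock absorbs an interval.* Write $\Delta=\Delta_{t_0+\tau}$. By (c) and the ordering $\gamma_-\le X\le\gamma_+$,
$$\dot\Delta\le-j+2(1+\Delta/\ell')\,\omega(\ell'),\qquad \omega(\ell')\le\tau^{3\eta}\ell^H+e.$$
Multiply by $s-t_0$ and integrate over $I$. Using $\Delta(t_0+\tau)=0$, $\Delta\le1$, (11) and (13), we get
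$$\tfrac12\tau^{2+2\eta}\ell^H\le\big(1+2\tau^{1+3\eta}\ell^H/\ell'\big)\int_I\Delta+2\tau^{2+3\eta}\ell^H+4\tau^9.$$
For small $\tau$, the last two terms total at most half the left side. Also $\tau^{1+3\eta}\ell^H/\ell'=\tau^{2\eta-4\eta/H}\ge1$. Therefore
$$\int_I\Delta\ge\tfrac1{12}\tau^{1-\eta}\ell'\ge\tau^{2+b}.\qquad∎$$

### 3.4. Proof of Proposition 5

Let $\tau_k=2^{-k}t$ and $I_k=[t-2\tau_k,t-\tau_k]$ for $2\le k\le K$, where $\delta/8<\tau_K\le\delta/4$. Put $G_1=\varnothing$ and
$$G_k=\Big\{\int_{I_k}\Delta_{t-\tau_k}(s)\,ds\ge\tau_k^{2+b}\Big\}.$$
For $s\in I_k$ we have $G_{k-1}\in\mathcal F_s$ and $\Delta_{t-\tau_k}(s)\le\Delta_t(s)$. Lemma 6 gives
$$\mathbb E\frac{\mathbf 1_{G_k\setminus G_{k-1}}}{j_t}\le\tau_k^{-2-b}\int_{I_k}\mathbb E\Big[\mathbf 1_{G_{k-1}^c}\frac{\Delta_t(s)}{j_t}\Big]ds\le4\tau_k^{-b}\,\mathbb P(G_{k-1}^c).$$
By Lemma 8, $\mathbb P(G_k^c)\le C\tau_k$ for $k\ge2$. Summing over $k$,
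$$\mathbb E\min(1,\delta/j_t)\le\mathbb P(G_K^c)+C\delta\Big(t^{-b}+\sum_k\tau_k^{1-b}\Big)\le C_*\delta t^{-b}.\tag{14}$$

Now let a superscript $\theta\in[0,\lambda]$ refer to the initial datum $v+\theta$, with potential $U(0,y)+\theta y$. Let $X^\theta_t(y)$ be the characteristic flow, and $j_t^\theta(y)$ the shock strength at $X_t^\theta(y)$.

Let $Y^\theta(x)$ be the starting point of the leftmost minimizer ending at $(t,x)$. By (b) and (c), it is a generalized inverse of $X_t^\theta$. By (a), the function $\theta\mapsto U^\theta(t,x)$ is concave, with derivative $Y^\theta(x)$ almost everywhere. Integrate in $\theta$ and differentiate in $x$. For $w=u^\lambda(t)-u^0(t)$, this gives the identity of measures
$$w\,dx=\int_0^\lambda(X_t^\theta)_\#dy\;d\theta.$$

Outside a countable set of points $x$, both $u^0(t)$ and $u^\lambda(t)$ are continuous. At these continuity points, order preservation bounds the jump of every $u^\theta(t)$ by $w(x)$. Hence
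$$\int_{\mathbb T}\min(w,\delta)\,dx=\int_{\mathbb T}\min(1,\delta/w)\,w\,dx\le\int_0^\lambda\!\!\int_{\mathbb T}\min\big(1,\delta/j_t^\theta(y)\big)\,dy\,d\theta.$$
Take expectations and apply (14). ∎

## 4. Proof of Theorem 2

We repeatedly push two solutions apart at the points where they nearly agree. In a suitable average of their kinetic functions, the pushes cancel to first order. Because $b<1$, there are always many such points, and the total separation is of order one.

**Construction.** Let
$$\delta=1/n,\qquad t_k=k\delta,\qquad c=\frac{1-b}{4C_*},\qquad \lambda=c\delta.$$
Choose $M$ with $2^M\ge64n^2$. A constant $\mu\in(0,1]$ will be fixed below. Put $u(t)=S_{0,t}0$.

Let $v,w$ start from $0$ and evolve by $S$, except that at each $t_k$, $1\le k<n$, they receive the kicks
$$v\mapsto v+\lambda\mathbf 1_{E_k},\qquad w\mapsto w-\mu\lambda\mathbf 1_{E_k},\qquad E_k=\{x:(v-w)(t_k-,x)\le\delta\}.$$
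Let $v^k,w^k$ be the processes that receive only the first $k$ kicks. Then $w\le w^k\le u\le v^k\le v$.

**Separation.** For $t\ge t_k$, order preservation gives
$$0\le v^k(t)-v^{k-1}(t)\le S_{t_k,t}(v(t_k-)+\lambda)-S_{t_k,t}v(t_k-).$$
The analogous bound for $w^{k-1}-w^k$ holds with $\mu\lambda$ in place of $\lambda$.

Apply Proposition 5 conditionally on $\mathcal F_{t_k}$. The function $\min(\cdot,\delta)$ is subadditive on $[0,\infty)$, and for $t\ge t_i$,
$$\sum_{k<i}\lambda(t-t_k)^{-b}\le\frac c{1-b}.$$
Thus, for $t_i\le t\le1$,
$$\mathbb E\int\min(v^{i-1}-u,\delta)(t)\,dx\le\frac\delta4,\qquad \mathbb E\int\min(u-w^{i-1},\delta)(t)\,dx\le\frac{\mu\delta}4.\tag{15}$$
At $t=t_i$ this gives $\mathbb E|E_i|\ge1/2$. Since $S$ preserves the mean,
$$\mathbb E\int(u-w)(t)\,dx\ge\mu c(t-\delta)/2.\tag{16}$$

**Admissibility.** Define
$$f=\frac{\mu\mathbf 1_{v>\xi}+\mathbf 1_{w>\xi}}{1+\mu},$$
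and define $f_k$ in the same way from $v^k,w^k$. Between kicks, $f$ solves the kinetic equation for $g^M$, with the corresponding average $m$ of the two kinetic measures.

Each kick multiplies $\int(1+v^2)^p$ and $\int(1+w^2)^p$ by at most $e^{p\lambda}$, and $n\lambda\le1$. The balance (9) therefore gives (2), together with $\mathbb E\int(1+\xi^2)\,dm\le C$. These bounds are uniform in $n$ and $\mu$. The last one implies the tightness required in (DV).

Replacing $g^M$ by $g$ creates a continuous error that tends to zero in $\mathbb E\sup_t$. The jump of $\langle f,\varphi\rangle$ at $t_k$ is
$$\frac\mu{1+\mu}\int_{E_k}\int_0^\lambda\big(\varphi(x,v(t_k-)+r)-\varphi(x,w(t_k-)-\mu r)\big)\,dr\,dx.$$
Its absolute value is at most $3\delta^2\|\partial_\xi\varphi\|_\infty$. The total error from the kicks is thus $O(\delta)$.

It remains to make this error continuous. On $[t_k,t_k+\epsilon]$, replace $f$ by
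$$\vartheta f_k+(1-\vartheta)f_{k-1},\qquad \vartheta=(t-t_k)/\epsilon,$$
and interpolate the kinetic measures in the same way. Call the result $f^n$. The kinetic equation is linear in $(f,m)$, so the jump is replaced by the continuous adapted error
$$\epsilon^{-1}\int_{t_k}^{t\wedge(t_k+\epsilon)}\langle f_k(s)-f_{k-1}(s),\varphi\rangle\,ds,\qquad t\ge t_k.$$

Both $f_k$ and $f_{k-1}$ are continuous in $L^1$ for $t\ge t_k$. Hence we can choose $\epsilon=\epsilon_n\le\delta^2$ so small that these errors have total expected variation at most $C\delta\|\varphi\|_{C^1}$, and that $\mathbb E\int(1+\xi^2)\,dm$ increases by at most $1$. The moment bounds persist because $w\le w^k\le v^k\le v$.

So $(f^n)$ is admissible and satisfies (DV). It agrees with $f$ outside a set of times of measure at most $\delta$.

**Proof of (i).** Let $\bar u=(\mu v+w)/(1+\mu)$, so that
$$(1+\mu)(u-\bar u)=(u-w)-\mu(v-u).$$
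For $t\in[t_i,t_{i+1})$, $i\ge1$, put $Z=\{x:(u-w^{i-1})(t,x)>\delta\}$. By (15), $\mathbb E|Z|\le\mu/4$. Cauchy–Schwarz then gives $\mathbb E\int_Z(v-u)\le C\sqrt\mu$.

Also $\|w^{i-1}(t)-w(t)\|_1\le\delta$, so $\int_{Z^c}(u-w)\le2\delta$. Integrating over $Z$ and using (16), we obtain
$$2\,\mathbb E\|u(t)-\bar u(t)\|_1\ge\mu ct/2-C\mu^{3/2}-3\delta.$$

Fix $\mu$ so small that $C\sqrt\mu<c/4$, and integrate in time. For large $n$, the barycenter of $f^n$ stays a fixed positive distance from $u$ in $L^1(\Omega\times[0,1]\times\mathbb T)$.

The functions $\mathbf 1_{u>\xi}$, which depend on $n$ through $M$, also form an admissible sequence satisfying (DV). Interlacing the two sequences proves (i).

**Proof of (ii).** We have $\int f(1-f)\,d\xi=\mu(1+\mu)^{-2}(v-w)$. By (16), there is $c_1>0$ such that, for large $n$,
$$\mathbb E\iiint f^n(1-f^n)\,d\xi\,dx\,dt\ge c_1.\tag{17}$$

The sequence $f^n-\mathbf 1_{0>\xi}$ is bounded in $L^2(\Omega\times[0,1]\times\mathbb T\times\mathbb R)$. By Mazur's lemma, there are convex combinations $\hat f^n$ of $f^n,f^{n+1},\dots$ and a function $f^\infty$ such that $\hat f^n-f^\infty\to0$ in $L^2$. By (2), the convergence also holds in $L^1$. By concavity, $f^\infty$ satisfies (17).

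The $\hat f^n$ are admissible, since (3) is linear and our errors tend to zero in $\mathbb E\sup_t$. As the noise is additive, $\nu(g\varphi)=\langle f,g\,\partial_\xi\varphi\rangle$, and similarly for the Itô correction. All time integrals in (3) therefore converge uniformly in probability.

Extract a measure $m$ as in Section 2. Almost surely, $f^\infty$ satisfies (3) for almost every $t$, with zero error and initial term $\mathbf 1_{0>\xi}$. By Fatou's lemma it satisfies the moment bounds, with an essential supremum in time.

The right side of this equation is càdlàg. The essential weak-$*$ right limits of $f^\infty$ thus define an adapted càdlàg version, which satisfies the equation and the moment bounds at all $t<1$. At $t=1$, take the left limit and discard any mass of $m$ at that time.

Finally, test the equation at $t=0$ with $\xi\chi(\xi/R)$ and let $R\to\infty$. This gives
$$\tfrac12\nu_0^\infty(\xi^2)=-m(\{t=0\}).$$
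Both sides must vanish, so $f^\infty(0)=\mathbf 1_{0>\xi}$.

Hence $f^\infty$ is a generalized solution with datum $0$. By (17), it is not an indicator function. ∎
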